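# Second-derivative Hölder estimates for Brakke flows by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tonegawa proved that a unit density Brakke flow with an $\alpha$-Hölder transport term is $C^{2,\alpha}$ wherever it is close to a single plane, and hence almost everywhere. His proof starts from the $C^{1,\alpha}$ theorem of Kasai and Tonegawa. We give a one-page proof of the passage from $C^{1,\alpha}$ to $C^{2,\alpha}$, in every dimension and codimension. We solve a scalar linear Dirichlet problem whose coefficients are the tangent planes of the flow. One test function in Brakke's inequality then shows that the flow is the graph of the solution.

## 1. Setting and results

### 1.1 Notation

Fix $0<k<n$ and $0<\alpha<1$. Constants may always depend on these. Write $z=(x,y)\in\mathbb R^k\times\mathbb R^{n-k}$. Let $B_r\subset\mathbb R^k$ be the open ball of radius $r$ about $0$, and let $\mathbf C_r=B_r\times\mathbb R^{n-k}$. We identify a $k$-plane $S$ with the orthogonal projection onto it, and write $A\cdot B=\operatorname{tr}(A^*B)$ for matrices. The symbol $\nabla$ denotes spatial derivatives.

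Let $\|\cdot\|_0$ be the supremum norm, and let $[\cdot]_\alpha$ be the Hölder seminorm for the parabolic distance $\max\{|z-z'|,|t-t'|^{1/2}\}$. Put
$$
\begin{aligned}
\|f\|_\alpha&=\|f\|_0+[f]_\alpha,\\
\|f\|_{1+\alpha}&=\|f\|_0+\|\nabla f\|_\alpha+\sup_{x,\ t\ne s}\frac{|f(x,t)-f(x,s)|}{|t-s|^{(1+\alpha)/2}},\\
\|f\|_{2+\alpha}&=\|f\|_0+\|\nabla f\|_0+\|\nabla^2f\|_\alpha+\|\partial_tf\|_\alpha .
\end{aligned}
$$
We write $f\in C^{2,1}$ if $f,\nabla f,\nabla^2f,\partial_tf$ are continuous.

Let $U\subset\mathbb R^n$ be open and let $I$ be an interval. A *flow* in $U\times I$ is a family of $k$-varifolds $\{V_t\}_{t\in I}$ in $U$, together with a vector field $u$, satisfying the assumptions of [T, §3.1]:

- **(B1)** $V_t$ is a unit density varifold for a.e. $t$.
- **(B2)** The mass $\|V_t\|$ is locally bounded, locally uniformly in $t$.
- **(B3)** $u$ is locally $\alpha$-Hölder continuous for the parabolic distance.
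- **(B4)** For all $t_1<t_2$ in $I$ and all $0\le\phi\in C^1(U\times I)$ with $\phi(\cdot,t)\in C^1_c(U)$,
$$
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big\{(\nabla\phi-\phi h)\cdot(h+S^\perp u)+\partial_t\phi\Big\}\,dV_t(z,S)\,dt. \tag{1}
$$

Condition (B4) includes the existence, for a.e. $t$, of the generalized mean curvature $h\in L^2_{\rm loc}(\|V_t\|)$. It is defined by
$$
\int S\cdot\nabla X\,dV_t=-\int h\cdot X\,d\|V_t\|\qquad\text{for all }X\in C^1_c(U;\mathbb R^n). \tag{2}
$$

For $j=1,2$, a point $z\in\operatorname{spt}\|V_t\|$ is *$C^{j,\alpha}$ regular* if the following holds in some orthonormal coordinates centred at $z$. There are a neighbourhood $O$ of $z$, a radius $r>0$ and a function $f$ on $B_r\times(t-r^2,t+r^2)$ such that $\|f\|_{j+\alpha}<\infty$ and $O\cap\operatorname{spt}\|V_s\|=\operatorname{graph}f(\cdot,s)$ for $|s-t|<r^2$.

As in [T], fix a smooth radial function $\zeta:\mathbb R^k\to[0,1]$ that equals $1$ for $|x|\le(2/3)^{1/k}$ and is positive exactly for $|x|<(5/6)^{1/k}$. Put $\mathbf c=\int_{\mathbb R^k}\zeta^2\,dx$. Functions of $x$ are also regarded as functions of $z=(x,y)$.

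### 1.2 Tonegawa's theorems

We prove both main results of [T].

**Theorem 1** (local regularity, [T, Theorem 3.6]). *Given $E_0\ge1$ and $0<\nu<1$, there are $0<\varepsilon_0<1$, $0<\sigma_0\le\frac12$, $\Lambda_0>2$ and $c_0>1$ with the following property. Suppose that a flow in $\mathbf C_3\times[-\Lambda_0,\Lambda_0]$ satisfies*
$$
\sup_t\|V_t\|(\mathbf C_3)\le E_0,\qquad \mu:=\Big(\int_{-\Lambda_0}^{\Lambda_0}\!\int_{\mathbf C_3}|y|^2\,d\|V_t\|\,dt\Big)^{1/2}<\varepsilon_0,\qquad\|u\|_\alpha<\varepsilon_0 .
$$
*Suppose also that, for some $t_1\in[-\Lambda_0+\frac32,-\Lambda_0+2]$ and $t_2\in[\Lambda_0-2,\Lambda_0-\frac32]$,*
$$
\|V_{t_1}\|(\zeta^2)<(2-\nu)\mathbf c,\qquad\|V_{t_2}\|(\zeta^2)>\nu\mathbf c. \tag{3}
$$
*Then there is $f\in C^{2,1}(B_{\sigma_0}\times(-\frac14,\frac14);\mathbb R^{n-k})$ such that*
$$
\operatorname{spt}\|V_t\|\cap\mathbf C_{\sigma_0}=\operatorname{graph}f(\cdot,t)\quad\text{for all }|t|<\tfrac14,\qquad\|f\|_{2+\alpha}\le c_0\max\{\mu,\|u\|_\alpha\}.
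$$
*The normal velocity of the graph equals its mean curvature vector plus $u^\perp$ at every point.*

The statement in [T] allows any plane $T$ and any scale $R$. It is obtained from this one by a rotation and the rescaling $(z,t,u)\mapsto(Rz,R^2t,u/R)$.

**Theorem 2** (partial regularity, [T, Theorem 3.3]). *Consider a flow in $U\times[0,\Lambda)$, where $0<\Lambda\le\infty$. For a.e. $t$ there is a closed set $G_t\subset\operatorname{spt}\|V_t\|$ with $\mathcal H^k(G_t)=0$ such that every point of $\operatorname{spt}\|V_t\|\setminus G_t$ is $C^{2,\alpha}$ regular. The motion law holds classically at every $C^{2,\alpha}$ regular point.*

### 1.3 Previous proofs

The regularity theory originates with Brakke [B], who treated $u=0$. Kasai and Tonegawa [KT] proved the $C^{1,\alpha}$ versions of Theorems 1 and 2, and pointed out a gap in Brakke's passage to second derivatives. Stuvard and Tonegawa [ST] extended the theory up to the final time. De Philippis, Gasparetto and Schulze [DGS] gave a short proof of $C^{1,\alpha}$ regularity for bounded $u$. For $u=0$, see also Lahiri [L].

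The subject of [T] is the step from $C^{1,\alpha}$ to $C^{2,\alpha}$. The difficulty is that (1) is only an inequality. Even for a $C^{1,\alpha}$ graph, it does not directly supply an equation to which linear theory applies. Two ways around this are known.

1. Tonegawa [T] approximates the graph by caloric quadratic polynomials. He proves an $L^2$–$L^\infty$ estimate, obtains decay by a blow-up argument, and iterates in moving coordinate systems.

2. Motegi [M], following work of Mori, Tomimatsu and Tonegawa [MTT], gave the simplest previous proof that I know. He first proves $\nabla^2f\in L^2$ by difference quotients for the prescribed mean curvature system. He represents the defect in (1) by a Radon measure and derives identities for $\partial_t\sqrt g$ and $\partial_t(f\sqrt g)$, where $\sqrt g$ is the area element. A mollified quotient rule gives $\partial_tf\in L^2$ and the equation almost everywhere. Finally, he solves a linear problem by Schauder theory and identifies the solution using uniqueness of strong $L^2$ solutions.

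### 1.4 What is new

The contribution of this paper is a direct proof of the following statement, which is the whole step from $C^{1,\alpha}$ to $C^{2,\alpha}$. Compare [T, §6] and the Hölder case in [M].

**Theorem 3.** *Let $Q=B_r\times(s_0,s_1)$ be a bounded cylinder, and let $f:Q\to\mathbb R^{n-k}$. Suppose that a flow in $U\times(s_0,s_1)$ satisfies*
$$
\operatorname{spt}\|V_t\|=\operatorname{graph}f(\cdot,t)\quad\text{for all }t\in(s_0,s_1),\qquad\|f\|_{1+\alpha}+\|u\|_\alpha\le K<\infty .
$$
*Then $f\in C^{2,1}(Q)$ and the motion law holds classically. For $Q'=B_{r'}\times(s',s_1)$ with $r'<r$ and $s'>s_0$,*
$$
\|f\|_{2+\alpha;Q'}\le C(K,Q,Q')\,\big(\|f\|_{0;Q}+\|u\|_\alpha\big). \tag{4}
$$

The observation is that **Brakke's inequality already gives uniqueness for the linear problem**, so no equation for $f$ has to be derived first. Of the steps in [M], only the solution of the linear problem remains. We need no Sobolev regularity of $f$, elliptic systems, defect measure or mollification. We also need no blow-up, iteration or smallness assumption. Motegi's method additionally gives strong solutions for $u\in L^{p,q}$, which we do not address.

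The individual tools are classical. Solving a linear problem and invoking uniqueness is a standard way to gain regularity, and it is the last step of [MTT] and [M]. Testing (1) with a convex function of a barrier goes back to [B, Chapter 3]. Our test function is a variant of the squared distance to a caloric polynomial used in [T, §4]. Replacing the Laplacian by the operator of the graph itself removes the error term that forces the iteration there.

## 2. The results we quote

No result of [T] or [M] is used. Apart from basic facts about varifolds, we quote two theorems. The first is the classical linear theory for one scalar equation.

**Theorem A** ([F, Chapter 3, §§2–4]). *Let $Q,Q'$ be as in Theorem 3. Let $L=\partial_t-a^{ij}\partial_{ij}+b^i\partial_i$, where the symmetric matrix $(a^{ij})$ has eigenvalues at least $1/N$ and $\|a^{ij}\|_\alpha,\|b^i\|_\alpha\le N$ on $Q$. Let $\|q\|_{\alpha;Q}<\infty$ and $w_0\in C(\overline Q)$. Then there is $w\in C(\overline Q)\cap C^{2,1}(Q)$ with $Lw=q$ in $Q$ and $w=w_0$ on the parabolic boundary*
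$$
\partial_pQ=(\overline B_r\times\{s_0\})\cup(\partial B_r\times[s_0,s_1]).
$$
*It satisfies*
$$
\|w\|_{2+\alpha;Q'}\le C(N,Q,Q')\,\big(\|w\|_{0;Q}+\|q\|_{\alpha;Q}\big).
$$

The second is the first-order theory from which [T] also starts. It gives neither second derivatives nor an equation. Put $p=(k+2)/(1-\alpha)$, so that $1-\frac kp-\frac2p=\alpha$. We say that a flow in $U\times I$ has *density ratios at most $E_1$* if $\|V_t\|(B)\le E_1\omega_kr^k$ for every $t\in I$ and every ball $B\subset U$ of radius $r$. Here $\omega_k$ is the volume of $B_1$.

**Theorem B** (Kasai–Tonegawa [KT, Theorems 8.7 and 3.2], in the special cases we need).

*(a) Given $E_1\ge1$ and $0<\nu<1$, there are $\varepsilon_1>0$, $0<\sigma_1\le\frac12$, $\Lambda_1>2$ and $c_1$ with the following property. Suppose that a flow in $\mathbf C_3\times[-\Lambda_1,\Lambda_1]$ has density ratios at most $E_1$, that $\nu\mathbf c<\|V_t\|(\zeta^2)<(2-\nu)\mathbf c$ for all $t$, and that*
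$$
\kappa:=\Big(\iint|y|^2\,d\|V_t\|dt\Big)^{1/2}+\Big(\iint|u|^p\,d\|V_t\|dt\Big)^{1/p}<\varepsilon_1 .
$$
*Then there is $f$ on $B_{\sigma_1}\times(-\sigma_1^2,\sigma_1^2)$ with $\|f\|_{1+\alpha}\le c_1\kappa$ and $\operatorname{spt}\|V_t\|\cap\mathbf C_{\sigma_1}=\operatorname{graph}f(\cdot,t)$ for all $|t|<\sigma_1^2$.*

*(b) Suppose that a flow has bounded density ratios and $\iint|u|^p\,d\|V_t\|dt<\infty$. Then for a.e. $t$, $\mathcal H^k$-almost every point of $\operatorname{spt}\|V_t\|$ is $C^{1,\alpha}$ regular.*

## 3. Proof of Theorem 3

**Step 1. A linear form of Brakke's inequality.** For $\phi\in C^{2,1}$ and a $k$-plane $S$, put
$$
\mathcal L_S\phi=\partial_t\phi-S\cdot\nabla^2\phi+S^\perp u\cdot\nabla\phi .
$$
In (1), use (2) with $X=\nabla\phi$, together with $-|h|^2-h\cdot S^\perp u\le\frac14|u|^2$. For any flow and any compactly supported $0\le\phi\in C^{2,1}$, this gives
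$$
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\mathcal L_S\phi+\tfrac14|u|^2\phi\Big)\,dV_t(z,S)\,dt. \tag{5}
$$

**Step 2. The linear problem.** Replacing $U$ by $U\cap\mathbf C_r$, we may assume $U\subset\mathbf C_r$. On $Q$ define
$$
F(x,t)=(x,f(x,t)),\qquad(g^{ij})=(\mathrm{Id}+\nabla f^*\nabla f)^{-1},\qquad P=g^{ij}\,\partial_iF\otimes\partial_jF .
$$
The matrix $P(x,t)$ is the projection onto the tangent plane of the graph, and its upper left $k\times k$ block is $(g^{ij})$. For a.e. $t$, the varifold $V_t$ is rectifiable and is supported in this $C^1$ graph. Hence
$$
\text{for a.e. }t,\ \ V_t\text{-a.e. }(z,S)\text{ has the form }(F(x,t),P(x,t)). \tag{6}
$$

Put $v(x,t)=P(x,t)^\perp u(F(x,t),t)$ and write $v=(v',v'')\in\mathbb R^k\times\mathbb R^{n-k}$. The matrices $(g^{ij})$ and $P$ are smooth functions of $\nabla f$. The map $(x,t)\mapsto(F(x,t),t)$ is Lipschitz for the parabolic distance. Therefore, with $C=C(K,Q)$,
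$$
(g^{ij})\ge(1+K^2)^{-1}\mathrm{Id},\qquad\|g^{ij}\|_\alpha\le C,\qquad\|v\|_\alpha\le C\|u\|_\alpha. \tag{7}
$$
We regard these as given coefficients and set
$$
L=\partial_t-g^{ij}\partial_{ij}+v'\cdot\nabla .
$$
The function $f$ is uniformly continuous, so it extends continuously to $\overline Q$. Fix $l\in\{1,\dots,n-k\}$. Theorem A gives $w\in C(\overline Q)\cap C^{2,1}(Q)$ with
$$
Lw=v''_l\ \text{ in }Q,\qquad w=f_l\ \text{ on }\partial_pQ .
$$

**Step 3. We show that $f_l=w$.** Let $\psi(x,y,t)=y_l-w(x,t)$. This is a $C^{2,1}$ function on $U\times(s_0,s_1)$. At a point $(F(x,t),t)$ of the graph, with $S=P(x,t)$,
$$
\mathcal L_S\psi=-\partial_tw+g^{ij}\partial_{ij}w-v'\cdot\nabla w+v_l''=0 .
$$
Fix $\delta>0$ and let $\Phi(s)=\max\{|s|-\delta,0\}^3$, a convex $C^2$ function. At the same points,
$$
\mathcal L_S\big(\Phi(\psi)\big)=\Phi'(\psi)\,\mathcal L_S\psi-\Phi''(\psi)\,|S\nabla\psi|^2\le0. \tag{8}
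$$

Fix $\tau\in(s_0,s_1)$. The set $\{(x,t)\in\overline Q:\ t\le\tau,\ |f_l-w|\ge\delta\}$ is compact and does not meet $\partial_pQ$. Its image $Z$ under $(x,t)\mapsto(F(x,t),t)$ is therefore a compact subset of $U\times(s_0,s_1)$. Choose $0\le\chi\in C_c^\infty(U\times(s_0,s_1))$ with $\chi=1$ near $Z$, and put
$$
\phi=\chi\,\Phi(\psi).
$$
Then $\phi=\Phi(\psi)$ in a neighbourhood of every point of the graph with $t\le\tau$. Indeed, if the point lies in $Z$, then $\chi=1$ nearby. Otherwise $|\psi|<\delta$ nearby, and both functions vanish there. So (8) holds for $\phi$ at all these points.

Let $m(t)=\|V_t\|(\phi(\cdot,t))\ge0$. This function is bounded by (B2) and vanishes for $t$ near $s_0$. By (5), (6) and (8),
$$
m(t)\le\tfrac14\|u\|_0^2\int_{s_0}^tm(s)\,ds\qquad\text{for all }t\in(s_0,\tau].
$$
Gronwall's lemma gives $m(\tau)=0$. Hence the continuous function $\phi(\cdot,\tau)$ vanishes on $\operatorname{spt}\|V_\tau\|=\operatorname{graph}f(\cdot,\tau)$. This says that $|f_l-w|\le\delta$ on $B_r\times\{\tau\}$. Since $\delta$ and $\tau$ are arbitrary, $f_l=w$.

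**Step 4. Conclusion.** This holds for every $l$, so $f\in C^{2,1}(Q)$ and $Lf=v''$. The estimate in Theorem A, together with (7), gives (4).

Since $Lx_i=v_i'$ for $i=1,\dots,k$, we have $LF=v$, that is,
$$
\partial_tF-g^{ij}\partial_{ij}F+v_i'\,\partial_iF=v .
$$
Apply $P^\perp$, which annihilates each $\partial_iF$:
$$
P^\perp\partial_tF=P^\perp\big(g^{ij}\partial_{ij}F\big)+P^\perp u .
$$
The left side is the normal velocity. The first term on the right is the mean curvature vector. $\qquad\blacksquare$

## 4. Proofs of Theorems 1 and 2

As in [T], Theorem B supplies the $C^{1,\alpha}$ graph. Its hypotheses are phrased slightly differently from those of Theorems 1 and 2. The following lemma makes the routine adjustment, and the appendix gives the details.

**Lemma 4.**

*(i) A flow in $U\times I$, with $I$ open, has bounded density ratios on every $U'\times I'\Subset U\times I$.*

*(ii) There are $\varepsilon_0\in(0,1)$, $\Lambda_0>2$, $\sigma\in(0,\frac12]$ and $C$, depending only on $E_0$ and $\nu$, such that the hypotheses of Theorem 1 imply*
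$$
\operatorname{spt}\|V_t\|\cap\mathbf C_\sigma=\operatorname{graph}f(\cdot,t)\quad\text{for all }|t|<1,\qquad\|f\|_{1+\alpha;\,B_\sigma\times(-1,1)}\le C(\mu+\|u\|_0).
$$

**Proof of Theorem 1.** Take the constants and the function $f$ from Lemma 4(ii), and put $\sigma_0=\sigma/2$. Apply Theorem 3 with
$$
U=\mathbf C_\sigma,\qquad Q=B_\sigma\times(-1,1),\qquad Q'=B_{\sigma_0}\times(-\tfrac14,1).
$$
The bound $K$ depends only on $E_0$ and $\nu$. We obtain the motion law and
$$
\|f\|_{2+\alpha;Q'}\le C(\|f\|_0+\|u\|_\alpha)\le c_0\max\{\mu,\|u\|_\alpha\}.\qquad\blacksquare
$$

**Proof of Theorem 2.** By Theorem 3, every $C^{1,\alpha}$ regular point is $C^{2,\alpha}$ regular, and the motion law holds there. Conversely, every $C^{2,\alpha}$ regular point is $C^{1,\alpha}$ regular, by interpolation.

Let $G_t$ be the set of points of $\operatorname{spt}\|V_t\|$ that are not regular. It is closed in $U$, because regularity is an open condition in the support. Exhaust $U\times(0,\Lambda)$ by countably many relatively compact sets $U'\times I'$. Theorem B(b) applies on each of them, by (B2), (B3) and Lemma 4(i). Hence $\mathcal H^k(G_t)=0$ for a.e. $t$. $\qquad\blacksquare$

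**Remarks.**

1. The proof of Theorem 3 uses (B1) only to obtain (6). It therefore holds for rectifiable varifolds with arbitrary real multiplicity. It does not use the perpendicularity of $h$.

2. The proof needs only that $u$ is bounded and that $v$ is Hölder continuous. So $u$ may also depend smoothly on the tangent plane. This covers flows in a Riemannian manifold as formulated in [T, §7].

3. If $u=0$, the equation is $\partial_tf=g^{ij}(\nabla f)\,\partial_{ij}f$. The usual Schauder bootstrap then gives $f\in C^\infty$.

## Appendix. Proof of Lemma 4

This appendix only checks the hypotheses of Theorem B. The computations are standard; compare [KT, §§5–6]. A test function need only be defined for times near the interval of integration, since it can be cut off in $t$.

Let $0\le\phi\in C^{2,1}$ be a test function. Put $W=S^\perp\nabla\phi/\phi$ where $\phi>0$. Where $\phi=0$ we have $\nabla\phi=0$, and we put $W=0$. Brakke's perpendicularity theorem [B, Chapter 5] says that $Sh=0$ almost everywhere for an integral varifold. Hence the integrand in (1) equals $\partial_t\phi+\phi\,(W-h)\cdot(h+S^\perp u)$. We have
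$$
(W-h)\cdot(h+S^\perp u)\le\tfrac14|W+S^\perp u|^2\le\tfrac12|W|^2+\tfrac12|u|^2,
$$
and also
$$
\begin{aligned}
(W-h)\cdot(h+S^\perp u)&=-h\cdot W+|W|^2-|W-h|^2+(W-h)\cdot S^\perp u\\
&\le-h\cdot W+|W|^2+\tfrac14|u|^2 .
\end{aligned}
$$
By (2), $-\int\phi\,h\cdot W\,dV_t=\int S\cdot\nabla^2\phi\,dV_t$. So (1) remains true with its integrand replaced by either of
$$
\partial_t\phi+\tfrac12\phi|W|^2+\tfrac12|u|^2\phi, \tag{9}
$$
$$
\partial_t\phi+S\cdot\nabla^2\phi+\phi|W|^2+\tfrac14|u|^2\phi. \tag{10}
$$

**Proof of (i).** Write $B^n_d(z_0)$ for a ball in $\mathbb R^n$. Suppose that $B_d^n(z_0)\times[t_0-d^2,t_0]\subset U\times I$, and that $\|V_t\|(B^n_d(z_0))\le E$ and $|u|\le M$ there. We claim that
$$
\|V_{t_0}\|(B^n_r(z_0))\le C(d,M)\,E\,r^k\qquad\text{for }0<r\le d. \tag{11}
$$
We may assume $r\le d/2$. The backward heat kernel
$$
\rho(z,t)=(t_0+r^2-t)^{-k/2}\exp\Big(-\frac{|z-z_0|^2}{4(t_0+r^2-t)}\Big)
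$$
satisfies Huisken's identity [H]
$$
\partial_t\rho+S\cdot\nabla^2\rho+|S^\perp\nabla\rho|^2/\rho=0 .
$$
Take a cutoff $\eta\in C_c^\infty(B^n_d(z_0))$ equal to $1$ on $B^n_{d/2}(z_0)$. Use $\phi=e^{M^2(t_0-t)}\eta^2\rho$ on the interval $[t_0-d^2,t_0]$.

The expression (10) is nonpositive on $B^n_{d/2}(z_0)$. Elsewhere it is at most $C(d,M)$, uniformly in $r$. Moreover $\phi(\cdot,t_0-d^2)\le C(d,M)$, and $\phi(\cdot,t_0)\ge e^{-1/4}r^{-k}$ on $B_r^n(z_0)$. This proves (11). Balls of radius greater than $d$ are controlled by the mass bound, so (i) follows.

**Proof of (ii).** *Choice of constants.* Choose $\lambda\in[\frac23,1)$ so close to $1$ that $\zeta_\lambda(x)=\zeta(x/\lambda)$ satisfies
$$
\sup\big|\lambda^{-k}\zeta_\lambda^2-\zeta^2\big|\le\frac{\nu\mathbf c}{4E_0}. \tag{12}
$$
Apply (11) with $d=3(1-\lambda)\le1$, $E=E_0$ and $M=1$. The density ratios in $\mathbf C_{3\lambda}\times[2-\Lambda_0,\Lambda_0-2]$ are then at most some $E_1=E_1(E_0,\nu)\ge1$, which does not depend on $\Lambda_0$. Let $\varepsilon_1,\sigma_1,\Lambda_1,c_1$ be given by Theorem B(a) for $E_1$ and $\nu/2$. Put $\Lambda_0=\Lambda_1+3$. From now on, $C$ depends only on $E_0$ and $\nu$. We choose $\varepsilon_0$ last.

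*The mass bounds hold at all intermediate times.* The next two test functions are not compactly supported in $y$. To justify them, multiply by $\xi(y/j)^2$, where $\xi\in C_c^\infty(\mathbb R^{n-k})$ equals $1$ near $0$, and let $j\to\infty$. The integrands in (5) and (9) are dominated by a multiple of $1+|y|^2$, which is integrable by hypothesis.

Let $T=\mathbb R^k\times\{0\}$ and put $\beta(S)=S\cdot T^\perp=S^\perp\cdot T\ge0$. Then
$$
S\cdot\nabla^2|y|^2=2\beta,\qquad\big|S\nabla|y|^2\big|\le2|y|\sqrt\beta,\qquad|S^\perp\nabla\zeta|^2\le\beta\,|\nabla\zeta|^2 .
$$
Take a cutoff $\eta\in C_c^\infty(B_2\times(-\Lambda_0,\Lambda_0))$, with $0\le\eta\le1$, equal to $1$ on $B_1\times[1-\Lambda_0,\Lambda_0-1]$. Since $|u|\le1$,
$$
\begin{aligned}
\mathcal L_S(\eta^2|y|^2)&\le-2\eta^2\beta+8\eta|\nabla\eta||y|\sqrt\beta+C|y|^2+2|u||y|\\
&\le-\eta^2\beta+C(|y|^2+|u|^2).
\end{aligned}
$$
Thus (5) gives $\iint\eta^2\beta\,dV_t\,dt\le C\varepsilon_0^2$. Now use (9) with $\phi=\zeta^2$. For $t_1\le s<t\le t_2$,
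$$
\|V_t\|(\zeta^2)-\|V_s\|(\zeta^2)\le\int_s^t\!\!\int\Big(2\beta|\nabla\zeta|^2+\tfrac12|u|^2\Big)\,dV_{t'}\,dt'\le C\varepsilon_0^2 .
$$
Take $\varepsilon_0$ so small that the right side is at most $\nu\mathbf c/4$. Combining this with (3) and (12), we obtain
$$
\tfrac\nu2\,\mathbf c<\lambda^{-k}\|V_t\|(\zeta_\lambda^2)<\big(2-\tfrac\nu2\big)\mathbf c\qquad\text{for all }|t|\le\Lambda_0-2. \tag{13}
$$

*Application of Theorem B(a).* For $|s|\le1$, restrict the flow to $\mathbf C_{3\lambda}\times[s-\Lambda_1\lambda^2,s+\Lambda_1\lambda^2]$. All these times satisfy $|t|\le\Lambda_0-2$. Rescale by $(z,t)\mapsto(z/\lambda,(t-s)/\lambda^2)$.

The rescaled flow has density ratios at most $E_1$. By (13), it satisfies the mass bounds with $\nu/2$ in place of $\nu$. It also has $\kappa\le C(\mu+\|u\|_0)$, which is less than $\varepsilon_1$ if $\varepsilon_0$ is small.

Put $\sigma=\lambda\sigma_1$. Theorem B(a) represents $\operatorname{spt}\|V_t\|\cap\mathbf C_\sigma$ as a graph for $|t-s|<\sigma^2$, with $\|f\|_{1+\alpha}\le C(\mu+\|u\|_0)$. The functions obtained for different $s$ agree on overlaps, because they have the same graphs. A bounded number of these overlapping intervals cover $[-1,1]$. This proves (ii). $\qquad\blacksquare$
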